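\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{qn}[thm]{Question}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}

\title{\MakeUppercase{Two-dimensional right-angled Artin subgroups of diagram groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which two-dimensional right-angled Artin groups are subgroups of diagram groups. We prove a \textit{negative} and a \textit{positive} result: (i) the right-angled Artin group of a sufficiently large crown graph (a complete bipartite graph with a perfect matching removed) embeds in no diagram group; and (ii) every finite graph has a subdivision whose right-angled Artin group does embed in one. Genevois asked whether all right-angled Artin groups embed in diagram groups. By (i), this fails already in dimension two, which is the least possible, and even for bipartite graphs.
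\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

\subsection{The embedding problem in dimension two}

Given a semigroup presentation and a word, the ways of rewriting that word into itself form a group, called a \bit{diagram group} \cite{GS97}. Free groups, free abelian groups and Thompson's group $F$ all arise in this way. The only relations imposed are that rewritings of disjoint subwords commute. This invites a comparison with the \bit{right-angled Artin group} $A(\Gamma)$ of a graph $\Gamma$, which is generated by the vertices subject to the relations that adjacent vertices commute. Its \bit{dimension} is the largest size of a clique in $\Gamma$.

In dimension one these groups are free, and so they are diagram groups. In dimension two the following is known (see \cite{Gen22} for a survey):
\begin{itemize}
\item if $\Gamma$ is a tree, then $A(\Gamma)$ is a diagram group;
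\item if $\Gamma$ is a cycle of odd length at least five, then $A(\Gamma)$ is not a diagram group \cite{GS99}, but it does embed in one \cite{Gen18}.
\end{itemize}
Having found these last embeddings, Genevois asked whether every right-angled Artin group embeds in a diagram group (\cite[Question 6.4]{Gen18}, \cite[Question 6.12]{Gen22}).

The argument against odd cycles rests on the fact that commuting rewritings lie side by side, which orients the edges of $\Gamma$ transitively. It says nothing about bipartite graphs, since they always have such an orientation. It also does not apply to embeddings, which may send a generator to a product of arbitrarily many commuting elements in different positions. Nevertheless, we show that the embedding problem has a negative answer for bipartite graphs. We write $\Cr_n$ for the \bit{crown graph} with vertices $x_1,\ldots,x_n,y_1,\ldots,y_n$, whose edges join $x_k$ to $y_l$ for all $k \neq l$.

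\begin{thm*}[\ref{crown}]
For $n \geq 98$, the two-dimensional right-angled Artin group $A(\Cr_n)$ does not embed in any diagram group.
\end{thm*}

\noindent Because the excluded graph is bipartite, embeddability is very rare. There are at least $2^{\lfloor n^2/4 \rfloor}$ triangle-free graphs on $n$ labelled vertices, but for some $\varepsilon>0$ and all large $n$, at most $2^{n^{2-\varepsilon}}$ of them define subgroups of diagram groups (Corollary \ref{counting}).

On the other hand, the homeomorphism type of the graph imposes no restriction at all.

\begin{thm*}[\ref{pentagonal embeds} and \ref{subdivision}]
If $\Gamma$ is obtained from an arbitrary finite graph by replacing each edge with a path of length five, then $A(\Gamma)$ embeds in a diagram group.
\end{thm*}

\noindent In particular, the graphs whose groups embed in diagram groups exclude no minor.

\begin{rem}
Both proofs pass through the right-angled Artin groups defined by disjointness of intervals. Their connection with diagram groups is due to Guba--Sapir \cite{GS06} and Genevois \cite{Gen18}. Studying a homomorphism through the pure factors of the images of generators follows Kim--Koberda \cite{KK13}.

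The positive result extends the case of the pentagon, which goes back to Casals-Ruiz--Duncan--Kazachkov \cite{CDK13}. The last step of its proof is the lifting argument of Kim--Koberda \cite{KK15} and Lee--Lee \cite{LL16}.

The negative result combines a forbidden six-element configuration (Lemma \ref{hexagon}) with a descent argument (Lemma \ref{fano}). The former is analogous to the theorem of Kelly--Rival \cite{KR74} that dismantlable lattices contain no crowns. The latter uses that the lines of the Fano plane form a superimposed code in the sense of Kautz--Singleton \cite{KS64}.
\end{rem}

\subsection{Conventions}

Graphs are simplicial, and they are finite unless their construction indicates otherwise. We write $[a,b]=aba^{-1}b^{-1}$, and we write $\lk(v)$ for the set of neighbors of a vertex $v$. We use the following standard facts about right-angled Artin groups, for which see e.g.\ \cite{Ser89}.
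\begin{itemize}
\item A set of vertices generates the right-angled Artin group of the induced subgraph. Killing the other vertices defines a retraction onto this subgroup.
\item A word is \textit{reduced} (i.e.\ of minimal length) if and only if it has no subword $v^{\pm 1} w v^{\mp 1}$ with $w$ a word in $\lk(v)$. All reduced words for an element use the same set of vertices, called its \textit{support}.
\item Every element is conjugate to a \textit{cyclically reduced} one (i.e.\ one of minimal length in its conjugacy class). All such conjugates have the same support.
\item For each vertex $v$, the group $A(\Gamma)$ is the HNN extension of $A(\Gamma - v)$ in which the stable letter $v$ centralizes $\langle \lk(v) \rangle$.
\end{itemize}

\subsection{Outline}

The paper is arranged as follows.

\begin{itemize}

\item In \S\ref{section interval groups}, we introduce interval groups and establish the properties of a partial order on their pure elements.

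\item In \S\ref{section diagram groups}, we recall the definition of diagram groups and relate them to interval groups.

\item In \S\ref{section main}, we prove the two main theorems. The negative one depends on a statement about commutators in interval groups (Theorem \ref{commutators}), whose proof we postpone.

\item In \S\ref{section proof}, we prove that statement.

\end{itemize}

\section{Interval groups and their pure elements}\label{section interval groups}

We begin with the right-angled Artin groups in which commutation comes from position on a line.

\begin{defn}
Let $S$ be a finite set, and suppose that each $s \in S$ is assigned a nonempty bounded open interval $I(s) \subset \R$. The associated \bit{interval group} is
\[ \A = \langle\, S \mid [s,t]=1 \text{ whenever } I(s) \cap I(t) = \varnothing \,\rangle . \]
For $a \in \R$, we write $\A_{<a}$ (resp.\ $\A_{>a}$) for the subgroup generated by those $s$ with $I(s) \subset (-\infty,a)$ (resp.\ $I(s) \subset (a,\infty)$). A \bit{left subgroup} of $\A$ is a conjugate of some $\A_{<a}$.
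\end{defn}

The subgroups $\A_{<a}$ are nested. Their conjugates are not, but they retain the following property.

\begin{lem}\label{hexagon}
In an interval group $\A$, there do not exist elements $g_1,g_2,g_3$ and left subgroups $L_1,L_2,L_3$ such that $g_i \in L_j$ if and only if $i \neq j$.
\end{lem}

\begin{proof}
We induct on $|S|$, the case $S=\varnothing$ being trivial. Choose $t \in S$ whose interval has maximal right endpoint, and let $\A'$ be the interval group on $S \setminus \{t\}$. No interval lies to the right of $I(t)$. So $\A$ is the HNN extension of $\A'$ in which $t$ centralizes $C=\A'_{<\inf I(t)}$. We consider its Bass--Serre tree, whose vertices are the cosets $g\A'$, and we write $o$ for the vertex $\A'$.

Suppose that such $g_i$ and $L_j = u_j \A_{<a_j} u_j^{-1}$ exist. Each $L_j$ is a proper subgroup, so $t \notin \A_{<a_j}$ by the choice of $t$. Hence $\A_{<a_j}=\A'_{<a_j}$, and $L_j$ fixes the vertex $v_j=u_j\A'$. Each $g_i$ fixes two of the vertices $v_1,v_2,v_3$, and therefore fixes their median. After conjugating, we may assume that this median is $o$, so that $g_1,g_2,g_3 \in \A'$.

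Fix $j$. We claim that some left subgroup of $\A'$ contains the $g_i$ with $i \neq j$ but does not contain $g_j$. This will contradict the inductive hypothesis. We prove the claim by induction on the distance from $o$ to $v_j$. If the distance is zero, then $u_j \in \A'$ and $L_j$ itself will do.

Otherwise, the first edge of the geodesic from $o$ to $v_j$ ends at a vertex $ht^{\varepsilon}\A'$ with $h \in \A'$ and $\varepsilon=\pm1$. Its stabilizer $hCh^{-1}$ is a left subgroup of $\A'$. It contains the $g_i$ with $i \neq j$, since these fix both $o$ and $v_j$. If it does not contain $g_j$, we are done. If it does, then $\tau = ht^{-\varepsilon}h^{-1}$ commutes with all three $g_i$. So we may replace $u_j$ by $\tau u_j$ without changing which of them lie in $L_j$. Since $\tau$ takes $ht^{\varepsilon}\A'$ to $o$, this brings $v_j$ one step closer to $o$.
\end{proof}

To apply this, we recall the structure of centralizers.

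\begin{defn}
Let $p \in \A$ be nontrivial, and write $p=up_0u^{-1}$ with $p_0$ cyclically reduced. We call $p$ \bit{pure} if it is not a proper power and the union of the intervals in the support of $p_0$ is itself an interval. In that case we denote this interval by $(\ell(p),r(p))$, and (having fixed a choice of $u$) we set
\[ L(p) = u \A_{<\ell(p)} u^{-1}, \qquad R(p) = u \A_{>r(p)} u^{-1} . \]
For pure elements $p$ and $q$, we write $p \prec q$ if they commute and $r(p) \leq \ell(q)$.
\end{defn}

\begin{rem}\label{servatius}
Servatius's centralizer theorem \cite{Ser89} states the following. A cyclically reduced element $g$ can be written as $p_1^{e_1} \cdots p_m^{e_m}$, where the $e_i$ are nonzero and the $p_i$ are cyclically reduced pure elements with pairwise disjoint intervals. Its centralizer is
\[ \langle p_1 \rangle \times \cdots \times \langle p_m \rangle \times \langle S' \rangle , \]
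where $S'$ consists of the generators whose intervals are disjoint from those of all the $p_i$.

Conjugating, every $g \in \A$ is a product of powers of commuting pure elements, which we call its \bit{pure factors}. Anything that commutes with $g$ commutes with each of its pure factors. Applying this twice, we see that if $g$ and $h$ commute, then every pure factor of $g$ commutes with every pure factor of $h$. Finally, the centralizer of a pure element $p$ is $\langle p \rangle \times L(p) \times R(p)$.
\end{rem}

\begin{lem}\label{order}
Let $p$ and $q$ be pure elements of an interval group.
\begin{enumerate}
\item They commute if and only if $q=p^{\pm 1}$, or $q \prec p$, or $p \prec q$.
\item We have $q \prec p$ if and only if $q \in L(p)$, and $p \prec q$ if and only if $q \in R(p)$.
\end{enumerate}
Moreover, $\prec$ is a strict partial order.
\end{lem}

\begin{proof}
After conjugating, we may assume that $p$ is cyclically reduced, with $L(p)=\A_{<\ell(p)}$ and $R(p)=\A_{>r(p)}$. If $q$ commutes with $p$, then $q=p^e q_- q_+$ with $q_- \in L(p)$ and $q_+ \in R(p)$. Conjugating by an element of $L(p) \times R(p)$, we may assume that $q_-$ and $q_+$ are cyclically reduced. Then so is $q$, and its support is the union of the supports of the three factors. These lie over the disjoint intervals $(\ell(p),r(p))$, $(-\infty,\ell(p))$ and $(r(p),\infty)$. As $q$ is pure, exactly one factor is nontrivial. In the three cases we get $q=p^{\pm1}$, $q \prec p$ and $p \prec q$ respectively. These conclusions are mutually exclusive, which proves (1) and (2).

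The relation $\prec$ is clearly irreflexive. If $q \prec p \prec q'$, then $q \in L(p)$ and $q' \in R(p)$ commute, and $r(q) \leq \ell(q')$. So $q \prec q'$.
\end{proof}

Different elements may share a pure factor. The following bookkeeping keeps such factors apart.

\begin{defn}\label{define pieces}
Let $g_1,\ldots,g_m$ be a list of elements of $\A$, each written as a product of powers of its pure factors. A \bit{piece} of $g_k$ is a pair $(k,p)$, where $p$ is one of these pure factors of $g_k$. Its \bit{value} is the power of $p$ that appears in $g_k$. We write $(k,p)<(l,q)$ if either $p \prec q$, or $q=p^{\pm1}$ and $k<l$. By Lemma \ref{order}, this is a strict partial order on the finite set of all pieces. We call two pieces \bit{incomparable} if they are distinct and neither is less than the other.
\end{defn}

The proof in \S\ref{section proof} will use only the following properties of interval groups.

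\begin{prop}\label{pieces}
In the situation of Definition \ref{define pieces}, each $g_k$ is the product of the values of its pieces, and the following hold.
\begin{enumerate}
\item Comparable pieces have commuting values.
\item If $g_k$ and $g_l$ commute (for instance if $k=l$), then no piece of $g_k$ is incomparable with a piece of $g_l$.
\item There do not exist pieces $s_1,s_2,s_3,t_1,t_2,t_3$ such that $s_i<t_j$ for all $i \neq j$ and $s_i$ is incomparable with $t_i$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{order}(1), two distinct pieces are comparable exactly when their pure elements commute. This gives (1), and together with Remark \ref{servatius} it gives (2).

For (3), suppose that such pieces exist, and let $p_i$ and $q_i$ be the pure elements of $s_i$ and $t_i$. Then $p_i$ and $q_i$ do not commute. Write $p \preceq q$ if $p \prec q$ or $q=p^{\pm1}$, so that $p_i \preceq q_j$ for $i \neq j$. If $q_j=p_i^{\pm1}$ for some $i \neq j$, then the third index $k$ satisfies $p_k \preceq q_j \preceq p_i \preceq q_k$, so that $p_k$ and $q_k$ commute. This is impossible. Hence $p_i \prec q_j$ if and only if $i \neq j$. By Lemma \ref{order}(2), the elements $p_i$ and the left subgroups $L(q_j)$ contradict Lemma \ref{hexagon}.
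\end{proof}

\section{Diagram groups}\label{section diagram groups}

We recall only what we need about diagram groups; for more, see \cite{GS97} or \cite{Gen22}. We use their description as fundamental groups.

\begin{defn}
Consider a semigroup presentation, consisting of an alphabet and a set of relations $\rho=(u_\rho,v_\rho)$ between nonempty words. Its \bit{Squier complex} has
\begin{itemize}
\item a vertex for each nonempty word;
\item an edge $(a,\rho,b)$ from $au_\rho b$ to $av_\rho b$ for each relation $\rho$ and all (possibly empty) words $a,b$;
\item a square for all relations $\rho,\sigma$ and words $a,b,c$, identifying the two orders in which one can rewrite $au_\rho b u_\sigma c$ into $av_\rho b v_\sigma c$.
\end{itemize}
A \bit{diagram group} is the fundamental group of a Squier complex at one of its vertices.
\end{defn}

Thus homotopy of edge paths is generated by two moves: inserting or deleting a backtrack, and interchanging two consecutive steps (each traversed in either direction) that rewrite disjoint subwords.

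\begin{rem}\label{interval groups are diagram groups}
Interval groups are the right-angled Artin groups of complements of finite interval graphs. Every such group is a diagram group; see \cite{Gen18} and \cite[\S 2.4]{Gen22}.
\end{rem}

There is a partial converse. It is a form of the structure theorem of Guba--Sapir \cite{GS06}, and we include a direct proof.

\begin{prop}\label{kernel}
Every diagram group $D$ has a normal subgroup $N$ such that $D/N$ contains no nonabelian free group and every finitely generated subgroup of $N$ embeds in an interval group.
\end{prop}

\begin{proof}
Let $w$ be the base vertex. We picture a word of length $n$ as occupying $[0,n]$, with one unit for each letter. For an edge $e=(a,\rho,b)$, let
\[ T_e : [0,|au_\rho b|] \longrightarrow [0,|av_\rho b|] \]
be the increasing homeomorphism which is affine from the interval of $u_\rho$ onto that of $v_\rho$, and is a translation on the intervals of $a$ and of $b$. Composing these maps and their inverses, we obtain a homeomorphism $T_\gamma$ for each edge path $\gamma$. It is unchanged by both moves. Let $N \subset D$ consist of the classes of loops with $T_\gamma=\mathrm{id}$. Then $N$ is normal, and $D/N$ is isomorphic to a group of increasing piecewise linear homeomorphisms of $[0,|w|]$. By the theorem of Brin--Squier \cite{BS85}, such a group contains no nonabelian free group.

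Let $\A$ be the right-angled Artin group on all pairs $(\rho,I)$, where $\rho$ is a relation and $I \subset (0,|w|)$ is a nonempty open interval, in which pairs with disjoint intervals commute. Any finitely generated subgroup of $\A$ lies in an interval group, so it suffices to embed $N$ in $\A$.

Let $\gamma=e_1 \cdots e_m$ be an edge path starting at $w$, with $e_k=(a_k,\rho_k,b_k)^{\varepsilon_k}$. Let $I_k$ be the preimage under $T_{e_1 \cdots e_{k-1}}$ of the open interval occupied by the subword that $e_k$ removes. It is also the preimage under $T_{e_1 \cdots e_k}$ of the open interval occupied by the subword that $e_k$ inserts. We set
\[ \lambda(\gamma) = (\rho_1,I_1)^{\varepsilon_1} \cdots (\rho_m,I_m)^{\varepsilon_m} . \]
Comparing positions in the word between $e_k$ and $e_{k+1}$, we observe the following.
\begin{itemize}
\item These two steps form a backtrack if and only if their letters in $\lambda(\gamma)$ are mutually inverse.
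\item They rewrite disjoint subwords if and only if $I_k \cap I_{k+1}=\varnothing$. In that case, interchanging the steps interchanges their letters.
\end{itemize}
Neither move affects the other letters. So the element $\lambda(\gamma) \in \A$ depends only on the homotopy class of $\gamma$. Since $\lambda(\gamma\gamma')=\lambda(\gamma)\lambda(\gamma')$ whenever $\gamma$ is a loop with $T_\gamma=\mathrm{id}$, we obtain a homomorphism $\lambda : N \to \A$.

Suppose that $\gamma$ is a nonempty loop with $\lambda(\gamma)=1$. Then the word $\lambda(\gamma)$ is not reduced. So it contains two mutually inverse letters, with some interval $I$, separated only by letters whose intervals are disjoint from $I$. By the observations above, we can bring the corresponding steps together and cancel them, which shortens $\gamma$. By induction on length, $\gamma$ is nullhomotopic. So $\lambda$ is injective.
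\end{proof}

\section{Crowns and subdivisions}\label{section main}

Suppose that $a_j$ and $b_j$ are elements of a group such that $a_i$ commutes with $b_j$ whenever $i \neq j$. In general, this forces no relation among the commutators $[a_j,b_j]$. In an interval group it does, as soon as there are enough indices.

\begin{thm}\label{commutators}
Let $J$ be a set with $49$ elements, and let $(a_j)_{j \in J}$ and $(b_j)_{j \in J}$ be elements of an interval group $\A$ such that $[a_i,b_j]=1$ whenever $i \neq j$. Then the homomorphism
\[ \varphi : F(z_j : j \in J) \longrightarrow \A, \qquad z_j \longmapsto [a_j,b_j] \]
from the free group of rank $49$ is not injective.
\end{thm}

\noindent The proof of Theorem \ref{commutators} occupies \S\ref{section proof}. Assuming it, we deduce our negative result.

\begin{thm}\label{crown}
For $n \geq 98$, the group $A(\Cr_n)$ does not embed in any diagram group. Neither does any of its subgroups of finite index.
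\end{thm}

We will recognize free bases by means of the following observation.

\begin{lem}\label{basis}
Let $H$ be a free group generated by nontrivial elements $c_1,\ldots,c_k$. Suppose that for each $i$ there is an endomorphism of $H$ which fixes $c_i$ and kills the other $c_j$. Then $c_1,\ldots,c_k$ is a basis of $H$.
\end{lem}

\begin{proof}
These endomorphisms assemble into a surjection $H \to \prod_i \langle c_i \rangle \cong \Z^k$. So $H$ has rank $k$, and any $k$ generators of a free group of rank $k$ form a basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crown}]
For any graph $\Gamma$ and any $m \geq 1$, the endomorphism of $A(\Gamma)$ given by $v \mapsto v^m$ preserves reduced words, and so is injective. Hence every subgroup of finite index in $A(\Gamma)$ contains a copy of $A(\Gamma)$. Since $\Cr_{98}$ is an induced subgraph of $\Cr_n$, it suffices to consider the group $G=A(\Cr_{98})$ itself.

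Suppose that $G$ is a subgroup of a diagram group $D$, and let $N \subset D$ be as in Proposition \ref{kernel}. Partition $\{1,\ldots,98\}$ into a set $J$ of $49$ pairs. For $j=\{k,l\} \in J$, the subgroups $X_j=\langle x_k,x_l \rangle$ and $Y_j=\langle y_k,y_l \rangle$ are free of rank two. Their commutator subgroups are nonabelian free groups, so we may choose nontrivial elements
\[ a_j \in N \cap [X_j,X_j], \qquad b_j \in N \cap [Y_j,Y_j] . \]
We have $[a_i,b_j]=1$ for $i \neq j$, and the group generated by all these elements embeds in an interval group. So by Theorem \ref{commutators}, the elements $c_j=[a_j,b_j]$ are not a basis of a free group. We will show that they are one.

First, each $c_j$ is nontrivial. Indeed, the subgroup generated by $X_j$ and $Y_j$ is
\[ G_j = \langle x_k,y_l \rangle * \langle x_l,y_k \rangle \cong \Z^2 * \Z^2 . \]
The element $a_j$ is nontrivial and lies in the commutator subgroup, so it is not conjugate into a free factor. Its centralizer in $G_j$ is therefore infinite cyclic. If this centralizer contained $b_j$, then $a_j$ and $b_j$ would have a common nontrivial power, whereas $X_j \cap Y_j$ is trivial.

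Next, let $Y=\langle y_1,\ldots,y_{98} \rangle$. Since the $x_k$ are pairwise nonadjacent, $G$ is a multiple HNN extension of $Y$ with stable letters $x_k$. The kernel of the retraction $G \to Y$ meets every conjugate of $Y$ trivially. So it acts freely on the Bass--Serre tree, and is free. It contains every $c_j$, and hence the $c_j$ generate a free group.

Finally, the retraction $G \to G_j$ fixes $c_j$ and kills the other $c_i$. By Lemma \ref{basis} the $c_j$ form a basis, which is the desired contradiction.
\end{proof}

The next two consequences use that the excluded graph is bipartite.

\begin{cor}\label{counting}
For each $d \geq 2$ there is an $\varepsilon>0$ with the following property. For all large $n$, there are at most $2^{n^{2-\varepsilon}}$ graphs $\Gamma$ with vertex set $\{1,\ldots,n\}$ such that $A(\Gamma)$ has dimension at most $d$ and embeds in a diagram group.
\end{cor}

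\begin{proof}
These graphs form a hereditary class, i.e.\ one closed under induced subgraphs. The coloring number of such a class is the largest $r$ such that, for some $s$, it contains every graph whose vertices can be partitioned into $s$ cliques and $r-s$ independent sets. Alon--Balogh--Bollob\'as--Morris \cite{ABBM11} prove that a hereditary class of coloring number $r$ has at most $2^{(1-1/r)n^2/2+n^{2-\varepsilon}}$ members on $n$ labelled vertices, for some $\varepsilon>0$ and all large $n$. Our class contains all edgeless graphs. It omits a complete graph, and by Theorem \ref{crown} it omits a bipartite graph. So $r=1$.
\end{proof}

\begin{cor}
There is a graph braid group on two strands, no finite index subgroup of which embeds in a diagram group.
\end{cor}

\begin{proof}
Sabalka \cite{Sab07} embeds $A(\Gamma)$ in a graph braid group whose number of strands is the chromatic number of $\Gamma$. We apply this to $\Gamma=\Cr_{98}$.
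\end{proof}

We now turn to our positive result, which concerns the following class of triangle-free graphs.

\begin{defn}
A graph $\Gamma$ is \bit{pentagonal} if its vertex set $V$ has a partition into (possibly empty) sets $V_i$, for $i \in \Z/5$, such that
\begin{itemize}
\item every edge joins $V_i$ to $V_{i+2}$ for some $i$, and
\item for each $i$, every connected component of the subgraph induced on $V_i \cup V_{i+2}$ is a single vertex or a complete bipartite graph.
\end{itemize}
\end{defn}

\begin{thm}\label{pentagonal embeds}
If $\Gamma$ is pentagonal, then $A(\Gamma)$ embeds in an interval group, and hence in a diagram group.
\end{thm}

\begin{proof}
Put $n=2|V|+2$. Let $\Lambda$ be the graph whose vertices are the pairs $(v,k)$, where $k \in \Z$ satisfies $|k| \leq n$ and $v \in V_{k \bmod 5}$. We declare $(v,k)$ and $(u,l)$ to be adjacent if either $|k-l| \geq 3$, or $|k-l|=2$ and $u$ is adjacent to $v$ in $\Gamma$. We will embed $A(\Lambda)$ in an interval group, and then $A(\Gamma)$ in $A(\Lambda)$. This suffices by Remark \ref{interval groups are diagram groups}.

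Let $\A$ be the interval group with a generator $s_{v,k}$ of interval $(k-1,k+1)$ for each vertex of $\Lambda$, and a generator $t_m$ of interval $(m-\frac12,m+\frac12)$ for each $|m| \leq n+1$. Its relations say that the $t_m$ commute with each other, that $t_m$ commutes with $s_{v,k}$ if $|m-k| \geq 2$, and that $s_{v,k}$ commutes with $s_{u,l}$ if $|k-l| \geq 2$.

By numbering the components of the subgraphs induced on the sets $V_i \cup V_{i+2}$, we obtain functions $\alpha,\beta : V \to \Z$ such that $v \in V_i$ and $u \in V_{i+2}$ are adjacent if and only if $\beta(v)=\alpha(u)$. We set
\[ \xi_{v,k} = \tau s_{v,k} \tau^{-1}, \qquad \text{where } \tau = t_{k-1}^{\alpha(v)} t_{k+1}^{\beta(v)} . \]
If $(v,k)$ and $(u,l)$ are adjacent in $\Lambda$, then $\xi_{v,k}$ and $\xi_{u,l}$ are the conjugates of the commuting generators $s_{v,k}$ and $s_{u,l}$ by one and the same product of powers of the $t_m$. So $(v,k) \mapsto \xi_{v,k}$ defines a homomorphism $A(\Lambda) \to \A$.

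To see that it is injective, let $B$ be the right-angled Artin group on the triples $(v,k,e)$, where $(v,k)$ is a vertex of $\Lambda$ and $e : \{k-1,k,k+1\} \to \Z$ is a function. Here $(v,k,e)$ and $(u,l,f)$ are adjacent if $|k-l| \geq 2$ and $e$ agrees with $f$ wherever both are defined. The free abelian group $T$ on the $t_m$ acts on $B$: the element $t_m$ adds one to the value at $m$ whenever this is defined. There is a homomorphism $\A \to B \rtimes T$ given by $s_{v,k} \mapsto (v,k,0)$ and $t_m \mapsto t_m$. It sends $\xi_{v,k}$ to the generator $(v,k,e)$ for which $e$ has the values $\alpha(v),0,\beta(v)$. These generators span an induced copy of $\Lambda$. So the composite $A(\Lambda) \to B \rtimes T$ is injective, and hence so is $A(\Lambda) \to \A$.

Now define
\[ \delta : A(\Gamma) \longrightarrow A(\Lambda), \qquad v \longmapsto \prod_k (v,k) . \]
The factors in this product commute, since their indices differ by at least five. If $u$ is adjacent to $v$, then any vertices $(v,k)$ and $(u,l)$ have $k-l \equiv \pm2 \pmod 5$, and so are adjacent. Thus $\delta$ is a homomorphism.

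We claim that if the support of $g \in A(\Gamma)$ has at most $m$ elements and contains $v$, then the support of $\delta(g)$ contains every vertex $(v,k)$ with $|k| \leq n-2m$. Taking $m=|V|$ and $|k| \leq 2$, this shows that $\delta$ is injective.

We induct on $m$, the case $m=0$ being vacuous. Choose a reduced word
\[ g = g_0 v^{e_1} g_1 \cdots v^{e_r} g_r , \]
in which the $e_i$ are nonzero, the $g_i$ do not involve $v$, and $r \geq 1$ is minimal. Write $x=(v,k)$, so that $\delta(v)=xz$ with $z \in \langle \lk(x) \rangle$. Then
\[ \delta(g) = \delta(g_0) \, x^{e_1} \bigl(z^{e_1}\delta(g_1)\bigr) \cdots x^{e_r} \bigl(z^{e_r}\delta(g_r)\bigr) . \]
By Britton's lemma for the stable letter $x$, it suffices to show that $\delta(g_i) \notin \langle \lk(x) \rangle$ for $0<i<r$. By the minimality of $r$, the support of $g_i$ contains a vertex $u \neq v$ which is not adjacent to $v$. Choose $l$ with $|l-k| \leq 2$ and $u \in V_{l \bmod 5}$. Then $|l| \leq n-2(m-1)$, so by induction $(u,l)$ lies in the support of $\delta(g_i)$. It is not adjacent to $x$, and the claim follows.
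\end{proof}

\begin{cor}\label{subdivision}
If $\Gamma$ is obtained from a finite graph by replacing each edge with a path of length five, then $A(\Gamma)$ embeds in a diagram group.
\end{cor}

\begin{proof}
Put the original vertices in $V_0$. Orient each new path arbitrarily, and put its interior vertices in $V_2,V_4,V_1,V_3$ in that order. Every component of the subgraph induced on $V_i \cup V_{i+2}$ is then a star, so $\Gamma$ is pentagonal.
\end{proof}

\begin{ex}
The crown graph $\Cr_3$ is a hexagon. It is pentagonal, as one sees by placing its consecutive vertices in $V_0,V_2,V_4,V_1,V_4,V_2$. So some lower bound on $n$ is necessary in Theorem \ref{crown}. We have not tried to find the best one.
\end{ex}

Large crown graphs contain many squares, and our arguments do not decide the following.

\begin{qn}
Does $A(\Gamma)$ embed in a diagram group whenever $\Gamma$ has girth at least five?
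\end{qn}

\section{The proof of Theorem \ref{commutators}}\label{section proof}

Let $a_j,b_j \in \A$ be as in Theorem \ref{commutators}. We identify $J$ with $\Z/7 \times \Z/7$, and we call its elements \textit{colors}. We list the $98$ elements $a_j,b_j$ in any order and consider their pieces.

Our plan is to break the commutators $[a_j,b_j]$ into factors, and then to arrange suitable groups of these factors in a row so that only neighbors can fail to commute. Lemma \ref{fano}, with which we end the section, shows that seven elements built from such a row always satisfy a relation. We will apply it twice, once for each coordinate of $J$.

\begin{defn}
A \bit{bond} of color $j$ is an incomparable pair $(s,t)$, where $s$ is a piece of $a_j$ and $t$ is a piece of $b_j$. The bonds of color $j$ are the edges of a graph on the pieces of $a_j$ and $b_j$. A \bit{cluster} of color $j$ is a connected component of this graph with at least one edge. Two distinct clusters \bit{interact} if a piece of one is incomparable with a piece of the other.
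\end{defn}

For a cluster $K$ of color $j$, let $a_K$ (resp.\ $b_K$) be the product of the values of the pieces of $a_j$ (resp.\ $b_j$) in $K$, and put $h_K=[a_K,b_K]$. By Proposition \ref{pieces}(1), the elements $h_K$ and $h_{K'}$ commute unless $K$ and $K'$ interact. By Proposition \ref{pieces}(2), the bonds of color $j$ are the only incomparable pairs among the pieces of $a_j$ and $b_j$. Hence clusters of the same color do not interact, and
\begin{equation}\label{product}
\varphi(z_j) = [a_j,b_j] = \prod_{K \text{ of color } j} h_K .
\end{equation}

\begin{notn}
Let $E=(s,t)$ and $M=(m,n)$ be bonds in different clusters. Then $s$ is comparable with $n$, and $t$ is comparable with $m$. If the colors differ, this follows from Proposition \ref{pieces}(2) and the hypothesis of the theorem. If they agree, it holds because the clusters do not interact. So exactly one of the following occurs.
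\begin{itemize}
\item We have $s<n$ and $t<m$. We then write $E \ll M$.
\item We have $n<s$ and $m<t$, that is, $M \ll E$.
\item We have $s<n$ and $m<t$. We then say that $E$ \bit{crosses} $M$ \textit{positively}.
\item We have $n<s$ and $t<m$. We then say that $E$ \bit{crosses} $M$ \textit{negatively}.
\end{itemize}
We use these terms only for bonds in different clusters.
\end{notn}

\begin{lem}\label{crossing}
Let $M$ be a bond, and let $E$ and $E'$ be bonds outside the cluster of $M$.
\begin{enumerate}
\item If $E \ll M \ll E'$, then $E$ and $E'$ share no piece. If moreover they lie in different clusters, then both pieces of $E$ are less than both pieces of $E'$, and in particular $E \ll E'$.
\item If $E$ crosses $M$, then their clusters interact.
\item If both $E$ and $E'$ cross $M$, then they lie in the same cluster.
\end{enumerate}
\end{lem}

\begin{proof}
Write $M=(m,n)$, $E=(s,t)$ and $E'=(s',t')$. Each of these is an incomparable pair.

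For (1), we have $s<n<s'$ and $t<m<t'$, which gives the first assertion. If $E$ and $E'$ lie in different clusters, then $s$ is comparable with $t'$. Since $t'<s$ would give $t'<s'$, we have $s<t'$. Likewise $s'<t$ would give $s'<t'$, so $t<s'$.

For (2), we show that $s$ and $m$ are incomparable. If the crossing is positive, then $s<m$ would give $s<t$, and $m<s$ would give $m<n$. If it is negative, then $s<m$ would give $n<m$, and $m<s$ would give $t<s$.

For (3), suppose that $E$ and $E'$ lie in different clusters. Then $s$ is comparable with $t'$, and $s'$ with $t$. If $E$ crosses positively and $E'$ negatively, then $s<n<s'$ and $t'<m<t$. Now $s<t'$ gives $s<t$, while $t'<s$ gives $t'<s'$, and both are impossible. So the two crossings have the same sign.

Suppose that both are positive. Then $t'<s$ would give $m<t'<s<n$, so $s<t'$. Similarly $s'<t$. The triples $(m,s,s')$ and $(n,t,t')$ now contradict Proposition \ref{pieces}(3). If both are negative, the same argument applies after interchanging the two entries of each bond.
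\end{proof}

A bond that nothing crosses divides the other clusters into two sides. This is how we obtain a row.

\begin{lem}\label{row}
Let $U_1,\ldots,U_n$ be pairwise disjoint sets of clusters, each of which is connected under interaction. Suppose that each $U_k$ has a bond $M_k$ which is crossed by no bond of any other $U_l$. Then the sets can be renumbered so that no cluster in $U_k$ interacts with a cluster in $U_l$ when $|k-l| \geq 2$.
\end{lem}

\begin{proof}
Let $k \neq l$. Every bond $E$ of $U_l$ satisfies either $E \ll M_k$ or $M_k \ll E$; we refer to these as the two sides of $M_k$. By Lemma \ref{crossing}(1), bonds that share a piece lie on the same side. So each cluster in $U_l$ lies on one side. Every piece of a cluster belongs to a bond, so by Lemma \ref{crossing}(1) again, clusters on opposite sides do not interact. As $U_l$ is connected, all of $U_l$ lies on one side of $M_k$.

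By Lemma \ref{crossing}(1), the relation $\ll$ totally orders the bonds $M_k$. We renumber so that $M_1 \ll \cdots \ll M_n$. If $l \geq k+2$, then $U_k$ and $U_l$ lie on opposite sides of $M_{k+1}$, and so their clusters do not interact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{commutators}]
Fix $i \in \Z/7$, and let $F_i$ be the free factor of rank seven generated by the $z_j$ with $j \in \{i\} \times \Z/7$. The clusters with these seven colors fall into connected components under interaction, which we call the \textit{blocks of type $i$}. For such a block $U$, define a homomorphism
\[ \varphi_U : F_i \longrightarrow \A, \qquad z_j \longmapsto \prod_{K \in U \text{ of color } j} h_K . \]
Distinct blocks of type $i$ give homomorphisms with commuting images. By \eqref{product}, the restriction of $\varphi$ to $F_i$ is their pointwise product.

Call a block \textit{flat} if no two of its bonds cross. Consider all the clusters that belong to flat blocks of type $i$. No two of their bonds cross, since by Lemma \ref{crossing}(2) two such bonds would lie in the same block. We may therefore apply Lemma \ref{row}, with each $U_k$ consisting of a single one of these clusters. This numbers the clusters so that the elements $h_K$ satisfy the hypothesis of Lemma \ref{fano}. That lemma provides a nontrivial element $w_i \in F_i$ in the kernel of the pointwise product of the $\varphi_U$ over the flat blocks $U$ of type $i$. Thus
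\begin{equation}\label{nonflat}
\varphi(w_i) = \prod_{U \text{ nonflat of type } i} \varphi_U(w_i) .
\end{equation}

Now consider the nonflat blocks of all seven types together. They are pairwise disjoint, and each is connected under interaction. Each has a bond which is crossed by another bond of the same block. By Lemma \ref{crossing}(3), that bond is crossed by no bond outside the block. So Lemma \ref{row} applies again.

It follows that the factors in \eqref{nonflat}, taken over all $i$, can be numbered so that two of them commute whenever their numbers differ by at least two. Factors of the same type also commute. By Lemma \ref{fano}, the seven elements $\varphi(w_i)$ satisfy a nontrivial relation. But the $w_i$ are nontrivial elements of distinct factors of the free product $F_0 * \cdots * F_6$, so they form a basis of a free subgroup. Hence $\varphi$ is not injective.
\end{proof}

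It remains to prove the lemma on which both steps depended. It holds in an arbitrary group.

\begin{lem}\label{fano}
Let $h_1,\ldots,h_n$ be elements of a group $H$, and let $c : \{1,\ldots,n\} \to \Z/7$ be a function. Suppose that $h_s$ and $h_t$ commute whenever $|s-t| \geq 2$ or $c(s)=c(t)$. Let $F$ be the free group on generators $f_i$ for $i \in \Z/7$. Then the homomorphism
\[ \psi : F \longrightarrow H, \qquad f_i \longmapsto \prod_{c(s)=i} h_s \]
is not injective.
\end{lem}

\begin{proof}
We induct on $n$. If $n=0$ then $\psi$ is trivial, so assume that $n>0$.

The sets $L_i=\{i,i+1,i+3\} \subset \Z/7$ are the lines of the Fano plane: any two of them meet in exactly one point. Define an endomorphism
\[ \theta : F \longrightarrow F, \qquad f_i \longmapsto [[f_i,f_{i+1}],f_{i+3}] . \]
The element $\theta(f_i)$ is nontrivial, but it becomes trivial if any one of its three letters is killed. So killing the generators indexed outside $L_i$ fixes $\theta(f_i)$ and kills the other $\theta(f_j)$. By Lemma \ref{basis}, $\theta$ is injective. It therefore suffices to show that $\psi\theta$ has the same form as $\psi$, with a smaller value of $n$.

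By an \textit{$i$-run} we mean a maximal nonempty set of consecutive indices $R \subset \{1,\ldots,n\}$ with $c(R) \subset L_i$. For an $i$-run $R$, let $\psi_R : F \to H$ send $f_j$ to the product of the $h_s$ with $s \in R$ and $c(s)=j$. Distinct $i$-runs are separated by at least one index, so the corresponding homomorphisms have commuting images. Their pointwise product agrees with $\psi$ on the $f_j$ with $j \in L_i$. Hence
\[ \psi\theta(f_i) = \prod_{R \text{ an $i$-run}} h'_R , \qquad \text{where } h'_R = \psi_R(\theta(f_i)) \in \langle h_s : s \in R \rangle . \]
Call an $i$-run \textit{full} if $c(R)=L_i$. If $R$ is not full, then $\psi_R$ kills a letter of $\theta(f_i)$, and so $h'_R=1$. We may thus restrict the product to full runs. Note that a full run $R$ determines its value of $i$, which we denote by $c'(R)$.

We claim that no full run is contained in the union of at most two other full runs. Indeed, let $R$ and $R'$ be distinct full runs. If $c'(R)=c'(R')$ then they are disjoint, and otherwise $c(R \cap R')$ lies in the intersection of two distinct lines. In either case $c(R \cap R')$ has at most one element. Since $c(R)$ has three, the claim follows.

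In particular, no full run contains another. So we may list the full runs as $R_1,\ldots,R_m$, with both their left and their right endpoints strictly increasing. Suppose that $l \geq k+2$. If $R_k \cup R_l$ were a set of consecutive indices, then it would contain $R_{k+1}$, contrary to the claim. So $R_k$ and $R_l$ are separated by at least one index, and hence $h'_{R_k}$ commutes with $h'_{R_l}$. We have already seen that $h'_R$ and $h'_{R'}$ commute when $c'(R)=c'(R')$. Thus $\psi\theta$ has the required form, with respect to the elements $h'_{R_1},\ldots,h'_{R_m}$ and the function $c'$.

Finally, each full run has at least three elements, and by the previous paragraph each index lies in at most two full runs. So $3m \leq 2n$, and hence $m<n$. By induction $\psi\theta$ is not injective. As $\theta$ is injective, it follows that $\psi$ is not.
\end{proof}

\end{document}
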